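\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\on}{\operatorname}
\newcommand{\G}{\mathscr{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Dfin}{\mathcal{D}^{\on{fin}}}
\newcommand{\Dperf}{\mathcal{D}^{\on{perf}}}
\newcommand{\CS}{\mathcal{C}_{\mathbf{S}}}
\newcommand{\Crel}{\mathcal{C}^{\on{rel}}}
\newcommand{\Hom}{\on{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Cluster categories of surfaces by inverting a cycle of degree one}
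\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christ proved that Amiot's quotient construction, applied to the relative Ginzburg algebra of a triangulated surface without punctures, produces the $1$-periodic topological Fukaya category, and that the result is equivalent to Wu's Higgs category as an exact $\infty$-category. We give a short proof over an arbitrary field. A direct computation with paths shows that the quotient is obtained by inverting one cycle of degree $1$. The comparison with the Fukaya category then reduces to a single triangle, and the inverse of the functor from the Higgs category is given by taking connective covers. The proof uses no geometric model, no Calabi--Yau structure and no cluster tilting theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Many cluster algebras are categorified by Amiot's generalized cluster categories \cite{Ami09}, which are the quotients of the perfect derived categories of Ginzburg algebras by the modules with finite dimensional homology. For cluster algebras with coefficients, one starts from a relative Ginzburg algebra. Amiot's quotient may then vanish, and Wu \cite{Wu23} replaces it by the Higgs category, an extension closed subcategory of a different quotient.

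Christ \cite{Chr22b} discovered that for surfaces the two constructions agree, and that both give a topological Fukaya category in the sense of Dyckerhoff--Kapranov \cite{DK18}. Let $\mathbf{S}$ be a marked surface without punctures and let $\G$ be the relative Ginzburg algebra of an ideal triangulation of $\mathbf{S}$. We write $\mathcal{H}$ for its Higgs category and
\[ \CS=\D(\G)/\on{Ind}\Dfin(\G) \]
for its $\on{Ind}$-complete generalized cluster category. This article gives a new proof of Christ's result.

\begin{theorem}[Theorems \ref{thm:fuk} and \ref{thm:higgs}]\label{thm:main}
Let the base field $k$ be arbitrary.
\begin{enumerate}[(1)]
\item The $k$-linear $\infty$-category $\CS$ is equivalent to the $1$-periodic topological Fukaya category of $\mathbf{S}$. More precisely, the sequence $\on{Ind}\Dfin(\G)\to\D(\G)\to\CS$ is obtained by taking global sections of a fiber and cofiber sequence of perverse schobers, whose last term is the one defining this Fukaya category.
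\item The canonical functors $\mathcal{H}\to\Dperf(\G)/\Dfin(\G)\to\CS^{\on{c}}$ are equivalences. They identify the exact sequences of $\mathcal{H}$ with the cofiber sequences which split at every boundary edge.
\end{enumerate}
\end{theorem}

Section \ref{sec:outline} outlines the argument, and Section \ref{sec:earlier} compares it with the existing proofs.

\subsection{Inverting a cycle of degree one}\label{sec:outline}

The algebra $\G$ contains an explicit cycle $t$ of degree $1$. The only global computation in this article is Proposition \ref{prop:homology}, which states that
\[ H_*(\G)=\bigoplus_{n\geq 0}t^nJ\,,\qquad\text{where }J=H_0(\G)\text{ and }t^nJ\simeq J\,. \]
We prove it by sorting paths according to their last arrow. It follows that the cofiber of $t$ generates $\Dfin(\G)$, so that $\CS$ is the $\infty$-category of modules on which $t$ acts invertibly.

Invertibility of $t$ can be tested one edge at a time. This reduces part (1) to the case of a triangle. For part (2), let $Z\in\CS$ be compact. Since the simple $\G$-modules have projective dimension at most $3$, a count of degrees shows that $H_0(Z)$ has projective dimension at most $1$ over $J$. As a result, the connective cover $\tau_{\geq 0}Z$ lies in the fundamental domain which defines $\mathcal{H}$. This provides the inverse functor.

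\subsection{Relation with earlier proofs}\label{sec:earlier}

In \cite{Chr22b}, part (1) uses compact generators built from curves, taken from the geometric model of \cite{Chr21}. Part (2) is obtained by comparing cluster tilting objects on the two sides. It rests on the classification of all objects of $\CS^{\on{c}}$, on the formulas of \cite{Chr21} for their morphisms, and on Wu's structure theory of Higgs categories. Some of these ingredients are established there for algebraically closed fields of characteristic different from $2$.

A second proof is contained in the sequel \cite{Chr25b}, which extends the theorem from type $A_1$ to all simply laced Dynkin types. It again compares cluster tilting objects. These are now produced from the theorem of Keller--Liu for a triangle \cite{KL25}, proved by means of Gorenstein projective dg modules, and from the gluing theorem for cluster tilting subcategories of \cite{Chr25a}. We treat only the original theorem, and use none of these ingredients.

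Several ideas below are borrowed. The homology of $\G$ was determined by Christ \cite[Section 7]{Chr21} as an application of the geometric model. Our contribution is to compute it directly and to deduce the theorem from it. The decomposition of $\D(\G)$ into triangles is due to \cite{Chr22a}; we include a short version of its proof to keep track of signs. Forming the quotient triangle by triangle is the strategy of \cite{Chr22b,Chr25b}. The truncation of fractions in Lemma \ref{lem:fractions} is modelled on the treatment of fundamental domains in \cite{Ami09,Wu23}, with the homology computation taking the place of Calabi--Yau duality. Recovering a module by truncating its localization is familiar from graded rings, for instance from Orlov's work \cite{Orl09}, which also inspired the argument of \cite{KL25}.

\subsection{Notations and conventions}

We fix a field $k$. Gradings are homological, modules are right modules unless stated otherwise, paths are composed from right to left, and tensor products are derived. For a dg algebra or dg category $A$, we write $\D(A)$ for the derived $\infty$-category, $\Dperf(A)$ for the perfect modules and $\Dfin(A)$ for the modules with finite dimensional total homology. We write $\on{Mor}$ for morphism complexes, $\Hom=H_0\on{Mor}$, and $(-)^{\on{c}}$ for compact objects. The truncations of the standard $t$-structure are $\tau_{\geq 0}$ and $\tau_{<0}$. We use two general facts.

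\begin{enumerate}[(F1)]
\item Let $\mathcal{K}\subset\Dperf(A)$ be a thick subcategory, and identify $\on{Ind}\mathcal{K}$ with its closure under colimits in $\D(A)$. Every module $X$ lies in a unique cofiber sequence $\Gamma X\to X\to LX$ with $\Gamma X\in\on{Ind}\mathcal{K}$ and $LX\in\mathcal{K}^\perp$. The functor $L$ identifies $\D(A)/\on{Ind}\mathcal{K}$ with $\mathcal{K}^\perp$, the object $LA$ is a compact generator of $\mathcal{K}^\perp$, and $\Dperf(A)/\mathcal{K}\to(\mathcal{K}^\perp)^{\on{c}}$ is fully faithful. See \cite{Nee92} and \cite[Section 5]{BGT13}.
\item The assignment $A\mapsto\D(A)$, together with restriction of modules, takes homotopy colimits of dg categories to limits of $k$-linear $\infty$-categories. See \cite{Toe07} and \cite[Section 2]{Chr22a}.
\end{enumerate}

\section{The relative Ginzburg algebra}

\subsection{Triangulations and the Jacobian algebra}

Let $\mathbf{S}$ be a compact connected oriented surface with non-empty boundary and finitely many marked points. All marked points lie on the boundary, and every boundary component contains one. We exclude the monogon and the digon, and fix an ideal triangulation. Its edges include the boundary edges.

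A \emph{side} is a pair $h=(\Delta,e)$ of a triangle and one of its edges $e=e(h)$. The three edges of a triangle are distinct, since there are no punctures. We denote by $h^+$ and $h^-$ the next and the previous side of $\Delta$ in clockwise order. If $e(h)$ is internal, then $\bar h$ denotes its other side.

\begin{definition}[\cite{Chr22a,Wu23}]
The \emph{relative Ginzburg algebra} $\G$ is the path algebra of the following graded quiver. Its vertices are the edges of the triangulation. Each side $h$ contributes an arrow $a_h\colon e(h)\to e(h^+)$ of degree $0$ and an opposite arrow $a_h^*$ of degree $1$. Each internal edge $e$ carries a loop $l_e$ of degree $2$. Setting
\[ t_h=a_{h^-}a_{h^-}^*-a_h^*a_h\,, \]
the differential is given by
\[ d(a_h)=0\,,\qquad d(a_h^*)=a_{h^-}a_{h^+}\,,\qquad d(l_{e(h)})=t_h+t_{\bar h}\,. \]
\end{definition}

The Leibniz rule gives $d(t_h)=0$ and
\begin{equation}\label{eq:anti}
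d(a_{h^+}^*a_{h^-}^*)=a_ha_{h^-}a_{h^-}^*-a_{h^+}^*a_{h^+}a_h=a_ht_h+t_{h^+}a_h\,.
\end{equation}
We identify an edge $e$ with the corresponding idempotent and write $S_e$ for the one dimensional module at $e$. Let $\varepsilon$ be the sum of the boundary edges.

The Jacobian algebra $J=H_0(\G)$ is generated by the vertices and the arrows $a_h$, with the monomial relations $a_{h^+}a_h=0$. It is a gentle algebra of the kind studied in \cite{ABCP10}. The arrow $a_h$ corresponds to the corner between $h$ and $h^+$. The corners at a marked point are linearly ordered, because the point lies on the boundary. Their arrows compose to a path from a boundary edge to a boundary edge, which we call a \emph{fan}. Every arrow occurs exactly once in exactly one fan. If $e(h)$ is a boundary edge, then $a_h$ is the first arrow of its fan. Otherwise it is preceded by $a_{\bar h^-}$, where $\bar h^-=(\bar h)^-$. The paths which are non-zero in $J$ are the subpaths of the fans, including the lazy paths, and they form a basis. In particular, $J$ is finite dimensional and its simple modules are the $S_e$.

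\begin{lemma}\label{lem:J}
\begin{enumerate}[(1)]
\item The right $J$-module $\varepsilon J$ is isomorphic to the $k$-dual $(J\varepsilon)^*$.
\item If $K$ is a submodule of a projective $J$-module and $K\varepsilon=0$, then $K=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a fan, running from $e'$ to $e$. Its final segments form a basis of $eJ$ and its initial segments form a basis of $Je'$. The coefficient of $p$ in the product is therefore a perfect pairing $eJ\times Je'\to k$, which yields $eJ\simeq(Je')^*$. Each boundary edge occurs once as $e$ and once as $e'$. This shows (1).

For (2), it suffices to show that $xJ\varepsilon\neq 0$ for $0\neq x\in J$. Choose a path $p$ occurring in $x$. Extending $p$ to the beginning of a fan gives a path $q=q\varepsilon$ with $pq\neq 0$. As the relations are monomial, $xq\neq 0$.
\end{proof}

\subsection{The homology}

For each edge $e$, choose one of its sides $h$, call it positive, and put $t_e=t_h$. We set $s_h=1$ for positive sides and $s_h=-1$ for the others. Then $t_{e(h)}$ is homologous to $s_ht_h$ for every side $h$. Let
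\[ t=\sum_e t_e\in\G\,. \]

\begin{proposition}\label{prop:homology}
For $n\geq 0$, left multiplication and right multiplication by $t$ are both bijections $H_n(\G)\to H_{n+1}(\G)$.
\end{proposition}

\begin{proof}
Let $h$ be a side and $e=e(h)$. Consider the dg submodule
\[ R_h=a_{h^-}\G\oplus a_h^*\G\ \subset\ e\G\,, \]
spanned by the paths ending at $e$ whose last arrow lies in the triangle of $h$, and let $U_h=e\G/R_h$. Left multiplication by $t_h$ maps $e\G$ injectively into $R_h$, as one sees on the summand $a_h^*\G$.

Since $R_{h^-}=a_{h^+}\G\oplus a_{h^-}^*\G$, we have
\[ a_{h^-}R_{h^-}\oplus a_h^*\G\ =\ d(a_h^*)\G\oplus a_{h^-}a_{h^-}^*\G\oplus a_h^*\G\ =\ t_h\G\oplus\big(d(a_h^*)\G\oplus a_h^*\G\big)\,. \]
The term in parentheses is the cone of an identity map, hence acyclic. The quotient of $R_h$ by the left hand side is isomorphic to $U_{h^-}$. Thus
\begin{equation}\label{eq:RU}
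R_h/t_h\G\simeq U_{h^-}\,.
\end{equation}

We claim that $U_h$ has homology only in degree $0$, and argue by induction on the position of $a_h$ in its fan. If $e$ is a boundary edge, then $U_h=S_e$. Otherwise, the kernel of the surjection $U_h\to S_e$ is $R_{\bar h}\oplus l_e\G$, with $d(l_e)=t_{\bar h}$. Dividing by the acyclic submodule $t_{\bar h}\G\oplus l_e\G$ and applying \eqref{eq:RU}, we find that this kernel is quasi-isomorphic to $U_{\bar h^-}$. Since $a_{\bar h^-}$ precedes $a_h$, the claim follows.

By \eqref{eq:RU}, the module $e\G/t_h\G$ is an extension of $U_h$ by $U_{h^-}$. Summing over the positive sides shows that $\G/t\G$ has homology only in degree $0$. The long exact sequence now gives the assertion for left multiplication.

Consequently, the classes $t^np$, with $p$ a non-zero path in $J$, form a basis of $H_n(\G)$. By \eqref{eq:anti}, we have $pt=\pm tp$ in homology. Right multiplication by $t$ therefore sends $t^np$ to $\pm t^{n+1}p$ and is bijective as well.
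\end{proof}

In particular, multiplication by $t$ gives a cofiber sequence
\begin{equation}\label{eq:cof}
\G[1]\longrightarrow\G\longrightarrow J
\end{equation}
of right $\G$-modules, and also one of left $\G$-modules.

\section{The generalized cluster category}

In this section, we realize $\CS$ as a full subcategory of $\D(\G)$.

\begin{definition}
A module $X\in\D(\G)$ is \emph{periodic} if $t$ acts bijectively on $H_*(X)$. It is \emph{torsion} if every element of $H_*(X)$ is annihilated by a power of $t$.
\end{definition}

\begin{lemma}\label{lem:simples}
\begin{enumerate}[(1)]
\item Each $S_e$ is a finite iterated extension of modules $e'\G[n]$ with $0\leq n\leq 3$. The same holds for the simple left modules, with $\G e'$ in place of $e'\G$.
\item $\Dfin(\G)$ is contained in $\Dperf(\G)$ and is generated by $J$ as a thick subcategory.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $e\G\to S_e$ is $\bigoplus x\G$, where $x$ runs through the arrows $e'\to e$. Filtering it by the degree $|x|\in\{0,1,2\}$ gives the subquotients $e'\G[|x|]$. Left modules are treated in the same way. This shows (1).

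Every object of $\Dfin(\G)$ is a finite iterated extension of shifts of the $S_e$, hence perfect. Since $S_e$ is perfect, $S_e\otimes_\G J$ lies in the thick subcategory of $\D(\G)$ generated by $J$. Since $S_e$ is a $J$-module, the unit $S_e\to S_e\otimes_\G J$ has a retraction. Thus $S_e$ lies in this thick subcategory too. Conversely, $J\in\Dfin(\G)$.
\end{proof}

From now on, $\Gamma$ and $L$ are the functors of (F1) for $\mathcal{K}=\Dfin(\G)$, and we identify $\CS$ with $\Dfin(\G)^\perp$.

\begin{proposition}\label{prop:periodic}
The subcategory $\CS$ consists of the periodic modules, and $\on{Ind}\Dfin(\G)$ consists of the torsion modules. The unit $\G\to L\G$ identifies $\G$ with $\tau_{\geq 0}L\G$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:simples}, a module $X$ lies in $\CS$ if and only if $\on{Mor}(J,X)\simeq 0$. By \eqref{eq:cof}, this means that $X$ is periodic.

The torsion modules include $\Dfin(\G)$ and are closed under shifts, cofibers and direct sums, so they include $\on{Ind}\Dfin(\G)$. Conversely, if $X$ is torsion, then $LX=\on{cof}(\Gamma X\to X)$ is both torsion and periodic. Hence $LX\simeq 0$ and $X\simeq\Gamma X$.

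Finally, let $T$ be the colimit of $\G\to\G[-1]\to\G[-2]\to\cdots$, where the maps are given by left multiplication by $t$. Their cofibers are shifts of $J$, so $L\G\simeq LT$. By Proposition \ref{prop:homology}, the module $T$ is periodic and $H_n(\G)\to H_n(T)$ is bijective for $n\geq 0$. Thus $L\G\simeq T$ and $\G\simeq\tau_{\geq 0}T$.
\end{proof}

The same statements and proofs apply to the polynomial algebra $k[t]$ with $|t|=1$, with $k$ in place of $J$. The periodic $k[t]$-modules form the $1$-periodic derived category
\[ \N=\D(k[t^{\pm 1}])\,. \]
Every graded $k[t^{\pm1}]$-module is free, so $H_0\colon\on{ho}\N\to\on{Vect}_k$ is an equivalence.

Let $\sigma$ denote restriction along $t\mapsto -t$. For a dg $k[t^{\pm 1}]$-module $M$, the formula $m\mapsto(-1)^{|m|}mt$ defines a natural isomorphism $M[1]\to\sigma M$. Hence
\begin{equation}\label{eq:sigma}
\sigma\simeq[1]\quad\text{on }\N\,.
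\end{equation}

\section{Relation to the 1-periodic topological Fukaya category}

\subsection{The diagrams}

Let $\on{Exit}$ be the poset whose elements are the triangles and the edges, with one arrow $h\colon\Delta\to e$ for each side. It is the exit path category of the dual ribbon graph, and the limit of a diagram on $\on{Exit}$ is called its $\infty$-category of global sections. No two non-identity arrows of $\on{Exit}$ are composable. To specify a morphism of diagrams, it is therefore enough to give its components and one commutative square for each side.

Let $S_2\N\simeq\on{Fun}(\{0\to1\},\N)$ be the $\infty$-category of cofiber sequences $X_{01}\to X_{02}\to X_{12}$ in $\N$. We number the corners of each triangle clockwise by $0,1,2$, and orient each edge clockwise around the triangle of its positive side. The construction of \cite{DK18} with coefficients in $\N$ reads as follows.

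\begin{definition}
The diagram $\F^{\on{Fuk}}$ assigns $S_2\N$ to each triangle and $\N$ to each edge. To the side joining the corners $i<j$ it assigns the functor $X_{ij}$ if the edge is oriented from $i$ to $j$, and the functor $X_{ij}[1]$ otherwise. Its limit is the ($\on{Ind}$-complete) \emph{$1$-periodic topological Fukaya category} of $\mathbf{S}$.
\end{definition}

For a triangle $\Delta$, let $\G_\Delta\subset\G$ be generated by the three vertices and six arrows belonging to $\Delta$. This is the relative Ginzburg algebra of the $3$-gon, so the previous sections apply to it. We write $\C_\Delta$ for its periodic modules. In this section, we regard path algebras as dg categories whose objects are the vertices.

\begin{definition}
The diagram $\F$ assigns $\D(\G_\Delta)$ to the triangle $\Delta$ and $\D(k[t])$ to each edge. To a side $h$ it assigns the restriction along $t\mapsto s_ht_h$. We denote by $\F^{\on{tor}}$ and $\F^{\on{clst}}$ the subdiagrams formed by the torsion modules and by the periodic modules.
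\end{definition}

\begin{theorem}\label{thm:fuk}
\begin{enumerate}[(1)]
\item There is a fiber and cofiber sequence $\F^{\on{tor}}\to\F\to\F^{\on{clst}}$ of diagrams of presentable $k$-linear $\infty$-categories. Its limit is $\on{Ind}\Dfin(\G)\to\D(\G)\to\CS$.
\item There is an equivalence $\F^{\on{clst}}\simeq\F^{\on{Fuk}}$. In particular, $\CS$ is equivalent to the $1$-periodic topological Fukaya category of $\mathbf{S}$.
\end{enumerate}
\end{theorem}

The proof follows two lemmas. Remark \ref{rem:schober} then explains why the three diagrams are perverse schobers.

\subsection{Gluing and the case of a triangle}

For $X\in\D(\G)$, let $\on{ev}_e(X)\in\D(k[t])$ be the complex $Xe$, with $t$ acting by $t_e$.

\begin{lemma}[\cite{Chr22a}]\label{lem:glue}
There is an equivalence $\D(\G)\simeq\lim\F$ whose components are the restrictions to the $\G_\Delta$ and the functors $\on{ev}_e$.
\end{lemma}

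\begin{proof}
Freely adjoining to a dg category two arrows $y,z$ with $d(y)=z$ is a quasi-equivalence. For each side $h$ of $\Delta$, adjoin to $\G_\Delta$ loops $x_h,y_h$ at $e(h)$, of degrees $1$ and $2$, with $d(x_h)=0$ and $d(y_h)=t_h-s_hx_h$. Call the result $\G'_\Delta$. The retraction $\G'_\Delta\to\G_\Delta$ given by $x_h\mapsto s_ht_h$ and $y_h\mapsto 0$ is then a quasi-equivalence. By (F2), we have $\lim\F\simeq\D(\G')$, where $\G'$ is the homotopy pushout of
\[ \coprod_\Delta\G'_\Delta\longleftarrow\coprod_h k[x_h]\longrightarrow\coprod_e k[x_e]\,. \]
The three terms are cofibrant and the left map is a semi-free extension, so $\G'$ is the strict pushout. It is freely generated by the arrows $a_h,a_h^*,y_h,x_e$.

Let $h$ be the positive side of $e$. Replace the generator $x_e$ by $d(y_h)=t_e-x_e$. If $e$ is internal, also replace $y_{\bar h}$ by $l_e=y_h+y_{\bar h}$, which satisfies $d(l_e)=t_h+t_{\bar h}$. This exhibits $\G'$ as $\G$ with the pairs $y_h,d(y_h)$ freely adjoined, for $h$ positive. Sending these pairs to zero is a quasi-equivalence $\G'\to\G$. It restricts to the inclusion on $\G_\Delta$ and maps $x_e$ to $t_e$.
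\end{proof}

Now fix a triangle $\Delta$. Let $h_1,h_2,h_3$ be the sides joining the corners $12$, $20$ and $01$; they are in clockwise order. We abbreviate $e_i=e(h_i)$, $a_i=a_{h_i}$, $t_i=t_{h_i}$ and $P_i=e_i\G_\Delta$. Let $\rho_i$ be the restriction along $t\mapsto t_i$.

\begin{lemma}\label{lem:triangle}
There is an equivalence $\C_\Delta\simeq S_2\N$ which identifies $\rho_3,\ \sigma\rho_2,\ \rho_1$ with $X_{01},\ X_{02},\ X_{12}$.
\end{lemma}

\begin{proof}
Let $B$ be the dg category on two objects $1,2$ which is freely generated by closed loops $u_1,u_2$ of degree $1$, a closed arrow $a\colon 1\to 2$ of degree $0$, and an arrow $w\colon 1\to 2$ of degree $2$ with $d(w)=au_1-u_2a$. Since $d(u_2^iwu_1^j)=\pm(u_2^iau_1^{j+1}-u_2^{i+1}au_1^j)$, the homology of $B$ has the basis $u_1^n,\ u_2^n,\ u_2^na$ with $n\geq 0$. Hence $u_i\mapsto t$ and $w\mapsto 0$ define a quasi-equivalence $B\to kA_2\otimes k[t]$. This identifies $\D(B)$ with the $\infty$-category of morphisms in $\D(k[t])$.

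By \eqref{eq:anti}, there is a dg functor
\[ B\longrightarrow\G_\Delta\,,\qquad u_1\mapsto t_1\,,\quad u_2\mapsto -t_2\,,\quad a\mapsto a_1\,,\quad w\mapsto a_2^*a_3^*\,. \]
The algebra $H_0(\G_\Delta)$ has the basis $e_i,a_i$, so this functor is quasi-fully faithful by Proposition \ref{prop:homology}. The restriction functor
\[ \Phi\colon\D(\G_\Delta)\longrightarrow\D(B)\,,\qquad X\longmapsto(\sigma\rho_2X\to\rho_1X)\,, \]
thus has a fully faithful left adjoint $\Phi_!$. If $Y$ is a morphism in $\N$, then $Y\simeq\Phi\Phi_!Y\to\Phi L\Phi_!Y$ is a map between periodic objects with torsion fiber, hence an equivalence. Therefore $\Phi\colon\C_\Delta\to\on{Fun}(\{0\to1\},\N)$ has the fully faithful left adjoint $L\Phi_!$. We show next that $\on{fib}\circ\,\Phi\simeq\rho_3$ as functors $\C_\Delta\to\N$. This implies that $\Phi$ is conservative on $\C_\Delta$, hence an equivalence, and completes the proof.

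On $\C_\Delta$, the functor $\Phi$ is corepresented by a morphism of $k[t]$-module objects $a_1\colon LP_1\to LP_2$, where $t$ acts by $t_1$ and by $-t_2$. Thus $\on{fib}\circ\,\Phi$ is corepresented by its cofiber. The cone of $a_1\colon P_1\to P_2$ is the submodule $R_{h_3}=a_2\G_\Delta\oplus a_3^*\G_\Delta$ of $P_3$, and $P_3/R_{h_3}$ is simple. The cofiber is therefore $a_2\colon LP_2\to LP_3$, for some action of $k[t]$ on $LP_3$ which makes $a_2$ linear.

Since $k[t]$ is a free algebra, this action is determined up to equivalence by the class $\theta$ of $t$ in $\Hom(LP_3[1],LP_3)$. By Propositions \ref{prop:homology} and \ref{prop:periodic}, this space is spanned by $t_3$, and $t_3a_2\neq 0$. Linearity of $a_2$ and \eqref{eq:anti} give $\theta a_2=-a_2t_2=t_3a_2$. Hence $\theta=t_3$, and the corepresented functor is $\rho_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fuk}]
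Each functor $\F(h)$ preserves torsion modules and periodic modules, so it preserves the sequences $\Gamma X\to X\to LX$. The functors $L$ thus form a morphism $\F\to\F^{\on{clst}}$. The resulting sequence of diagrams is pointwise a Verdier quotient sequence by Proposition \ref{prop:periodic}, hence a fiber and cofiber sequence. A module over $\G$ or $\G_\Delta$ is torsion, or periodic, if and only if its restrictions to all edges are. Lemma \ref{lem:glue} and Proposition \ref{prop:periodic} now give (1).

For (2), use Lemma \ref{lem:triangle} at the triangles and the identity of $\N$ at the edges. We have $\F^{\on{clst}}(h_i)=\rho_i$ if $e_i$ is oriented clockwise around $\Delta$, and $\F^{\on{clst}}(h_i)=\sigma\rho_i$ otherwise. The six cases are listed below.
\[
\begin{array}{c|cccccc}
\text{orientation} & 0\to1 & 1\to0 & 1\to2 & 2\to1 & 0\to2 & 2\to0\\ \hline
\F^{\on{clst}} & \rho_3 & \sigma\rho_3 & \rho_1 & \sigma\rho_1 & \sigma\rho_2 & \rho_2\\
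\F^{\on{Fuk}} & X_{01} & X_{01}[1] & X_{12} & X_{12}[1] & X_{02} & X_{02}[1]
\end{array}
\]
The two rows agree by Lemma \ref{lem:triangle} and \eqref{eq:sigma}.
\end{proof}

\begin{remark}\label{rem:schober}
A diagram on $\on{Exit}$ is a perverse schober if, at each triangle, it is equivalent to the local model of a spherical functor $F\colon\mathcal{V}\to\mathcal{M}$. This model is the $\infty$-category of objects $V\in\mathcal{V}$ equipped with morphisms $FV\to M_1\to M_2$. Up to shifts, its three functors to $\mathcal{M}$ are $M_2$ and the cofibers of the two morphisms. By \cite[Section 5]{Chr22a}, the diagram $\F$ has this form for the restriction $\phi^*\colon\D(k)\to\D(k[t])$ along $t\mapsto 0$.

Since $\phi^*V$ is always torsion, $\F^{\on{tor}}$ is locally the model of $\phi^*$ regarded as a functor to torsion modules. This functor is still spherical. Its twist is unchanged, and the cotwist restricts to an equivalence because $\on{fib}(\phi^*\phi_*M\to M)$ is torsion exactly when $M$ is. By Lemma \ref{lem:triangle}, $\F^{\on{clst}}$ is locally the model of $0\to\N$. All three diagrams are thus perverse schobers. In \cite{Chr22b}, the first is called $\F^{\on{mnd}}$.
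\end{remark}

\section{Relation with the Higgs category}

\subsection{The two exact structures}

Let $\Dfin_F(\G)\subset\Dfin(\G)$ be the thick subcategory of modules $K$ with $K\varepsilon\simeq 0$. The \emph{relative cluster category} is the target of the quotient functor
\[ \pi\colon\Dperf(\G)\longrightarrow\Crel=\Dperf(\G)/\Dfin_F(\G)\,. \]
We write $\on{Add}(\G)$ for the finite direct sums of direct summands of $\G$.

\begin{definition}[\cite{Wu23}]
The \emph{relative fundamental domain} $\E\subset\Dperf(\G)$ is the full subcategory of those cofibers $X$ of morphisms in $\on{Add}(\G)$ which satisfy
\[ \on{Ext}^i(\varepsilon\G,X)=0=\on{Ext}^i(X,\varepsilon\G)\qquad\text{for all }i>0\,. \]
The \emph{Higgs category} $\mathcal{H}\subset\Crel$ is the full subcategory on the essential image of $\E$. Its exact sequences are the cofiber sequences of $\Crel$ with all three terms in $\mathcal{H}$.
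\end{definition}

As in \cite{Chr22b}, a cofiber sequence in $\CS^{\on{c}}$ is called exact if its image under $\on{ev}_e$ splits for every boundary edge $e$. The functor $L$ factors through $\pi$ and induces
\[ \Psi\colon\mathcal{H}\longrightarrow\Dperf(\G)/\Dfin(\G)\longrightarrow\CS^{\on{c}}\,. \]

\begin{theorem}\label{thm:higgs}
Both of these functors are equivalences, and $\Psi$ is an equivalence of exact $\infty$-categories.
\end{theorem}

We prove this by comparing both $\CS^{\on{c}}$ and $\mathcal{H}$ with $\E$.

\subsection{Connective covers}

Recall that $\Hom(M,X)=\Hom_J(H_0M,H_0X)$ for $M\in\on{Add}(\G)$ and any $X\in\D(\G)$, and that every finitely generated projective $J$-module is of the form $H_0M$.

\begin{lemma}\label{lem:domain}
Let $f\colon M_1\to M_0$ be a morphism in $\on{Add}(\G)$ with cofiber $X$. Then $X\in\E$ if and only if $H_0(f)$ is injective. In this case, the unit identifies $X$ with $\tau_{\geq 0}LX$.
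\end{lemma}

\begin{proof}
For degree reasons, the only condition on $X$ is the vanishing of
\[ \on{Ext}^1(X,\varepsilon\G)=\on{coker}\big(\Hom_J(H_0M_0,\varepsilon J)\to\Hom_J(H_0M_1,\varepsilon J)\big)\,. \]
By Lemma \ref{lem:J}(1), this space is dual to $(\ker H_0(f))\varepsilon$. By Lemma \ref{lem:J}(2), it vanishes if and only if $\ker H_0(f)=0$.

Suppose that $H_0(f)$ is injective. By Proposition \ref{prop:periodic}, we have $H_n(f)=H_n(Lf)$ for $n\geq 0$. Periodicity shows that $H_n(Lf)$ is injective for all $n\in\mathbb{Z}$. Hence $H_n(X)=\on{coker}H_n(f)=H_n(LX)$ for $n\geq 0$, and $X$ is connective.
\end{proof}

\begin{proposition}\label{prop:cover}
The functor $L\colon\E\to\CS^{\on{c}}$ is an equivalence of $\infty$-categories with inverse $\tau_{\geq 0}$. An object $Z\in\CS$ is compact if and only if $H_0(Z)$ is finite dimensional.
\end{proposition}

\begin{proof}
Compact objects lie in the thick subcategory generated by $L\G$, so they have finite dimensional $H_0$. Let $Z$ be any periodic module for which $V=H_0(Z)$ is finite dimensional, and put $X=\tau_{\geq 0}Z$. By Lemma \ref{lem:domain}, both assertions follow once we show that $X\in\E$ and that $LX\to Z$ is an equivalence.

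The sequence \eqref{eq:cof} of left modules gives $Z\otimes_\G J\simeq 0$ and $X\otimes_\G J\simeq V$. For a simple left $J$-module $S$, we obtain $Z\otimes_\G S\simeq 0$, and therefore
\[ V\otimes_JS\ \simeq\ X\otimes_\G S\ \simeq\ (\tau_{<0}Z)[-1]\otimes_\G S\,. \]
The module $(\tau_{<0}Z)[-1]$ has homology in degrees $\leq -2$. By Lemma \ref{lem:simples}(1), the right hand side has homology in degrees $\leq -2+3=1$. Thus $\on{Tor}^J_2(V,S)=0$ for all $S$, and $V$ has projective dimension at most $1$.

Choose a morphism $M_0\to X$ with $M_0\in\on{Add}(\G)$ which is surjective on $H_0$, and let $K$ be its fiber. For both $M_0$ and $X$, multiplication by $t^n$ is a bijection $H_0\to H_n$ for all $n\geq 0$. The morphism is thus surjective on all homology groups. It follows that $K$ is connective, that $t^n\colon H_0K\to H_nK$ is bijective for $n\geq0$, and that $H_0K=\ker(H_0M_0\to V)$. This kernel is projective. Hence there is a morphism $M_1\to K$ with $M_1\in\on{Add}(\G)$ which is bijective on $H_0$, and therefore on all homology groups. So $X$ is the cofiber of a morphism $M_1\to M_0$ which is injective on $H_0$.

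Lemma \ref{lem:domain} now shows that $X\in\E$ and that $LX\to Z$ is bijective on $H_0$. Both modules are periodic, so this map is an equivalence.
\end{proof}

\begin{lemma}\label{lem:fractions}
The functor $\pi\colon\E\to\mathcal{H}$ is an equivalence of $\infty$-categories.
\end{lemma}

\begin{proof}
It is essentially surjective by definition. We show that $\Hom(X,Y)\to\Hom(\pi X,\pi Y)$ is bijective for $Y\in\E$ and every connective perfect module $X$. Applied to the non-negative shifts of the objects of $\E$, this gives equivalences of mapping spaces.

The target is the filtered colimit of the spaces $\Hom(X,Y')$, taken over the morphisms $Y\to Y'$ in the homotopy category whose cofiber $K$ lies in $\Dfin_F(\G)$. Since $Y\simeq\tau_{\geq 0}LY$, there is an exact sequence
\[ \Hom(\tau_{\geq 0}K,\tau_{<0}LY)\longrightarrow\Hom(\tau_{\geq 0}K,Y[1])\longrightarrow\Hom(\tau_{\geq 0}K,LY[1])\,. \]
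The first term vanishes for degree reasons, and the last because $\tau_{\geq0}K\in\Dfin(\G)$. The connecting morphism $K\to Y[1]$ thus factors through $\tau_{<0}K\in\Dfin_F(\G)$. Hence $Y'$ maps under $Y$ to an object $Y''$ with $\on{cof}(Y\to Y'')\simeq\tau_{<0}K$. The colimit may therefore be computed over those $Y'$ for which $K$ has homology in negative degrees only. For these, $\Hom(X,K)=0=\Hom(X,K[-1])$, so that $\Hom(X,Y)\to\Hom(X,Y')$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higgs}]
We have $\Psi\pi\simeq L$ on $\E$, so $\Psi$ is an equivalence by Proposition \ref{prop:cover} and Lemma \ref{lem:fractions}. Its second factor is fully faithful by (F1), so both factors are equivalences.

It remains to show that $\Psi$ preserves and reflects exact sequences. By Lemma \ref{lem:fractions}, any pair of composable morphisms in $\mathcal{H}$, together with a null-homotopy of the composite, comes from such a sequence $X\to Y\to Z$ in $\E$. If its image in $\mathcal{H}$ or in $\CS^{\on{c}}$ is exact, then $LX\to LY\to LZ$ is a cofiber sequence. We may thus assume this.

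By Lemma \ref{lem:domain} and the five lemma, $X\to\on{fib}(Y\to Z)$ is then bijective on $H_n$ for $n\geq 0$. Its cofiber is therefore $W[-1]$, where
\[ W=\on{coker}(H_0Y\to H_0Z)=\on{coker}(H_0LY\to H_0LZ)\,. \]
So the sequence is exact in $\mathcal{H}$ if and only if $W\in\Dfin_F(\G)$, that is, $W\varepsilon=0$. This says that $\on{ev}_eLY\to\on{ev}_eLZ$ is surjective on $H_0$ for every boundary edge $e$. Since $\on{ho}\N\simeq\on{Vect}_k$, this holds if and only if each of these maps has a section, which is exactness in $\CS^{\on{c}}$.
\end{proof}

\section{Further consequences}

Theorem \ref{thm:main} is now proved. The classification of objects, which is an input to the proof in \cite{Chr22b}, can be deduced afterwards from the classical theory of string algebras. See \cite{Win25} for another approach to it.

\begin{corollary}
The functor $H_0$ induces a bijection from the equivalence classes of objects of $\CS^{\on{c}}$ to the isomorphism classes of those finite dimensional $J$-modules $V$ for which
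\[ Ve(h^+)\xrightarrow{\ a_h\ }Ve(h)\xrightarrow{\ a_{h^-}\ }Ve(h^-) \]
is exact for every side $h$.
\end{corollary}

\begin{proof}
Let $X=\on{cof}(M_1\to M_0)$ and $Y$ lie in $\E$. A map $H_0X\to H_0Y$ determines a morphism $M_0\to Y$ which vanishes on $M_1$, so it lifts to a morphism $X\to Y$. By Proposition \ref{prop:cover}, the functor $H_0$ is thus full on $\on{ho}\CS^{\on{c}}$. It is conservative by periodicity, hence injective on equivalence classes.

The exactness condition is necessary because of the cofiber sequence $LP_1\to LP_2\to LP_3$ in the proof of Lemma \ref{lem:triangle}, applied to each clockwise numbering of each triangle. Conversely, the condition implies that the restriction of $V$ to a triangle is a sum of complexes $k\xrightarrow{\on{id}}k$. This is a projective $H_0(\G_\Delta)$-module, so it is $H_0$ of an object of $\C_\Delta$. The identifications along the edges lift, since $\on{ho}\N\simeq\on{Vect}_k$. Lemma \ref{lem:glue} then gives a periodic module $Z$ with $H_0Z\simeq V$, and $Z$ is compact by Proposition \ref{prop:cover}.
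\end{proof}

By \cite{BR87}, the indecomposable finite dimensional $J$-modules are the string and band modules. Here the strings are the walks without backtracking in the dual graph, from an edge to an edge, and the bands are the primitive closed ones. Every band module satisfies the exactness condition. A string module satisfies it if and only if the string has positive length and both of its ends are boundary edges. For algebraically closed $k$, the indecomposable objects of $\CS^{\on{c}}$ are thus parametrized by the open and closed matching curves of \cite{Chr22b}.

\begin{remark}
Wu \cite{Wu23} shows that $\on{ho}\mathcal{H}$ is a $2$-Calabi--Yau Frobenius extriangulated category with cluster tilting object $\pi(\G)$, whose stable category is the usual cluster category of $\mathbf{S}$. Theorem \ref{thm:higgs} transfers these statements to $\on{ho}\CS^{\on{c}}$. The bijection between cluster tilting objects and triangulations (compare \cite{BZ11}) and the cluster character are separate results of \cite{Chr22b}, which we have not reproved.
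\end{remark}

\begin{thebibliography}{ABCP10}

\bibitem[ABCP10]{ABCP10} I.~Assem, T.~Br\"ustle, G.~Charbonneau-Jodoin and P.-G.~Plamondon. Gentle algebras arising from surface triangulations. \emph{Algebra Number Theory} 4, 2010.

\bibitem[Ami09]{Ami09} C.~Amiot. Cluster categories for algebras of global dimension 2 and quivers with potential. \emph{Ann. Inst. Fourier} 59, 2009.

\bibitem[BGT13]{BGT13} A.~Blumberg, D.~Gepner and G.~Tabuada. A universal characterization of higher algebraic $K$-theory. \emph{Geom. Topol.} 17, 2013.

\bibitem[BR87]{BR87} M.~C.~R.~Butler and C.~M.~Ringel. Auslander--Reiten sequences with few middle terms and applications to string algebras. \emph{Comm. Algebra} 15, 1987.

\bibitem[BZ11]{BZ11} T.~Br\"ustle and J.~Zhang. On the cluster category of a marked surface without punctures. \emph{Algebra Number Theory} 5, 2011.

\bibitem[Chr21]{Chr21} M.~Christ. Geometric models for the derived categories of Ginzburg algebras of $n$-angulated surfaces via local-to-global principles. arXiv:2107.10091.

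\bibitem[Chr22a]{Chr22a} M.~Christ. Ginzburg algebras of triangulated surfaces and perverse schobers. \emph{Forum Math. Sigma} 10, 2022.

\bibitem[Chr22b]{Chr22b} M.~Christ. Cluster theory of topological Fukaya categories. arXiv:2209.06595.

\bibitem[Chr25a]{Chr25a} M.~Christ. Induction in perverse schobers and cluster tilting theory. arXiv:2509.01689.

\bibitem[Chr25b]{Chr25b} M.~Christ. Cluster theory of topological Fukaya categories. Part II: Higher Teichm\"uller theory. arXiv:2510.05925.

\bibitem[DK18]{DK18} T.~Dyckerhoff and M.~Kapranov. Triangulated surfaces in triangulated categories. \emph{J. Eur. Math. Soc.} 20, 2018.

\bibitem[KL25]{KL25} B.~Keller and M.~Liu. A Higgs category for the cluster variety of triples of flags. arXiv:2509.04863.

\bibitem[Nee92]{Nee92} A.~Neeman. The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel. \emph{Ann. Sci. \'Ecole Norm. Sup.} 25, 1992.

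\bibitem[Orl09]{Orl09} D.~Orlov. Derived categories of coherent sheaves and triangulated categories of singularities. In \emph{Algebra, Arithmetic, and Geometry}, Progr. Math. 270, 2009.

\bibitem[To\"e07]{Toe07} B.~To\"en. The homotopy theory of dg-categories and derived Morita theory. \emph{Invent. Math.} 167, 2007.

\bibitem[Win25]{Win25} J.~Winspeare. The 1-periodic derived category of a gentle algebra: Part 1 -- Indecomposable objects. arXiv:2506.04012.

\bibitem[Wu23]{Wu23} Y.~Wu. Relative cluster categories and Higgs categories. \emph{Adv. Math.} 424, 2023.

\end{thebibliography}

\end{document}
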